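\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Laser dynamics in Kerr media with electron plasma generation: exact modulational gain and long-distance behaviour of arbitrary pulse trains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A laser field that ionizes a transparent material is absorbed by the plasma it creates, and electron-hole recombination limits this absorption. We study this competition in a model consisting of a cubic Schr\"odinger equation with $K$-photon absorption, coupled to a rate equation for the plasma density. Earlier results on the model rest on a steady continuous wave whose plasma density is negative, and on numerical integration of a reduced system. Here the density is nonnegative, and the following results are proved for $K\geq3$. The continuous wave decays, and its total modulational gain is bounded uniformly in frequency. The low-frequency limit of the gain is obtained in closed form; it contains an inverse Gamow factor whose parameter is proportional to the recombination coefficient. In the full nonlinear regime, every nonzero periodic $H^1$ input, of any power and in either dispersion regime, acquires the mean intensity $a/(2\gamma\nu z)$ at large distance $z$. Here $a$, $\gamma$ and $\nu$ are the coefficients of recombination, plasma absorption and avalanche ionization. The normalized field approaches a self-imaging wave train with explicit logarithmic phase shifts, and every limiting shape occurs. The relative modulation stays between two fixed multiples of its input value. Continuous waves are therefore nonlinearly stable against periodic perturbations, while pulse trains never relax to continuous waves.
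\end{abstract}

\section{Introduction}

Femtosecond lasers can write waveguides and other microstructures inside transparent materials, because their energy is deposited through nonlinear absorption \cite{GM}. Multiphoton ionization frees the first electrons, avalanche ionization multiplies them, and recombination removes them. The resulting plasma absorbs and refracts the light that produced it. The usual description of this feedback couples an envelope equation for the field to a rate equation for the electron density \cite{CM,Sud,Pet}.

Two kinds of field are of particular interest, continuous waves (CWs) and pulse trains, and modulational instability \cite{BF} can convert the first into the second. To identify the regime of operation one needs to know how strongly a modulation of a CW is amplified. One also needs the amplitude and shape that a pulse train reaches after propagation.

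Kameni Nteutse, Dikand\'e and Zekeng \cite{KDZ} addressed these questions for a model that includes radiative recombination. They linearized about a steady CW and obtained, at zero modulation frequency, a threshold value of the recombination coefficient. They also integrated a system of ordinary differential equations for stationary profiles, and observed pulse amplitudes that increase with recombination. The numerical study was extended in ref.~\cite{Ake} to include a linear loss of carriers. However, in an absorbing medium a steady CW requires a negative plasma density. Moreover, the stationary profiles with nonnegative density are not periodic fields, and they do not determine the evolution of a given input.

More is known when the loss is instantaneous and there is no plasma. The integrated modulational gain under linear loss was analysed in refs.~\cite{Kar,Seg}. Rapti et al.\ \cite{Rap} linearized about the CW that decays under a power-law loss, and found explicit solutions in some parameter ranges. Global existence with nonlinear damping was studied in refs.~\cite{AS,ACS}, and models with ionization were derived and discussed in ref.~\cite{DLS}. The closest nonlinear result known to us is due to Shakarov \cite{Sha}. It concerns the periodic equation with a small power-law damping, for data close to a CW, under a condition that excludes modulationally unstable harmonics at the input. In that setting the relative modulation decays like $z^{-1/2}$.

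In this work we determine the long-distance dynamics of the model of ref.~\cite{KDZ} for all periodic inputs and $K\ge3$. We assume no smallness of the coefficients or of the input, no closeness to a CW, and no particular sign of the dispersion. The outcome is the opposite of that for instantaneous damping: a modulation is never erased. The main new ingredients are estimates which control the variation of the plasma density over a period by the absorbed power. Once these have bounded the normalized field, we use the method of differentiation by parts \cite{BIT,GKO}. Logarithmic phases of the type we obtain were found by Banica and Vega \cite{BV20} for a Schr\"odinger equation whose nonlinearity has a prescribed coefficient $1/z$. Here that coefficient is produced by the dynamics.

We begin with the CW regime, where we bound the total gain and compute its low-frequency limit (Theorem~\ref{t1}). We then turn to the nonlinear regime, first excluding fixed points (Theorem~\ref{t2}) and then describing the pulse trains (Theorem~\ref{t3}, our main result).

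\section{The model, decaying CW solutions and modulational instability}

The field $u(z,t)$ and the plasma density $\rho(z,t)\geq0$ obey \cite{KDZ}
\begin{align}
u_z&=-i\delta u_{tt}+i\sigma|u|^2u-(\gamma-ib)\rho u-\mu|u|^{2K-2}u,\label{eu}\\
\rho_t&=\nu|u|^2\rho+\alpha|u|^{2K}-a\rho^2.\label{er}
\end{align}
The parameters are as follows:
\begin{itemize}
\item $\delta\ne0$ is the group-velocity dispersion, and $\sigma\in\mathbb R$ is the Kerr coefficient;
\item $\gamma>0$ and $b\in\mathbb R$ describe absorption and refraction by the plasma (in ref.~\cite{KDZ}, $b=\gamma\omega_0\tau_0$);
\item $K\geq2$ is the integer photon number, and $\mu>0$, $\alpha>0$ are the coefficients of multiphoton absorption and ionization;
\item $\nu>0$ and $a>0$ are the coefficients of avalanche ionization and radiative recombination.
\end{itemize}
A prime denotes $d/dz$ unless stated otherwise, and we set
\begin{equation}
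c=\frac{a}{2\gamma\nu}.
\end{equation}

Consider a CW $u=\sqrt{I(z)}\,e^{i\theta(z)}$ with $I(0)=I_0>0$. A constant intensity would require $\rho=-\mu I^{K-1}/\gamma<0$. The nonnegative equilibrium of eq.~(\ref{er}) is instead
\begin{equation}
\rho=R(I)=\frac{\nu I+\Gamma}{2a},\qquad \Gamma=\sqrt{\nu^2I^2+4a\alpha I^K},
\end{equation}
and eq.~(\ref{eu}) becomes
\begin{equation}
I'=-2IL(I),\qquad\theta'=\Theta(I),\qquad L=\gamma R+\mu I^{K-1},\qquad\Theta=\sigma I+bR.
\end{equation}
In the rest of this section $K\geq3$, and $C$ denotes positive constants independent of $z$ and of the modulation frequency. Since $0\le R-\nu I/a\le CI^2$, we have $0\le(1/I)'-1/c\le CI$. Hence
\begin{equation}\label{Ib}
\frac{1}{C(1+z)}\le I\le\frac{C}{1+z},\qquad I\le\frac cz,\qquad zI\to c\quad(z\to\infty).
\end{equation}
We also have $\nu I\le\Gamma\le CI$. The derivative $R_I=(\nu R+\alpha KI^{K-1})/\Gamma$ satisfies $\nu/(2a)\le R_I\le C$.

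To examine stability we write $u=\sqrt Ie^{i\theta}(1+p+iq)$ and $\rho=R+\varrho$, with $p,q,\varrho$ real, and linearize. Equation~(\ref{er}) gives $\varrho_t+\Gamma\varrho=2IR_I\Gamma p$. For Fourier components proportional to $e^{i\Omega t}$, whose complex amplitudes we denote by the same letters, we obtain $\varrho=\chi p$ and
\begin{equation}\label{lin}
p'=-kq-Ap,\qquad q'=(k+B)p,
\end{equation}
where
\begin{equation}
k=\delta\Omega^2,\quad\chi=\frac{2IR_I\Gamma}{\Gamma+i\Omega},\quad A=\gamma\chi+2\mu(K-1)I^{K-1},\quad B=2\sigma I+b\chi.
\end{equation}
The quantity $\Pi=|p|^2+|q|^2$ measures the power of the two sidebands relative to the carrier. Because the coefficients depend on $z$, stability must be decided from the gain accumulated over the whole path.

\begin{theorem}\label{t1}
Let $K\geq3$ and $I_0>0$. Then $\Pi(z)\le C\,\Pi(0)$ for all $z\geq0$ and all real $\Omega$. For $\Omega\neq0$, $\Pi(z)$ has a limit $\Pi_\infty(\Omega)$ as $z\to\infty$. For fixed input values $(p_0,q_0)$,
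\begin{equation}\label{gain}
\lim_{\Omega\to0}\Pi_\infty(\Omega)=|q_0+\lambda p_0|^2\,\frac{e^{2\pi\eta}-1}{2\pi\eta},\qquad
\eta=-\frac{\sigma a\sgn\delta}{2\gamma\nu},\qquad\lambda=\frac{\Theta(I_0)}{L(I_0)}.
\end{equation}
For $\eta=0$ the fraction is understood to be $1$.
\end{theorem}

\begin{proof}
The preceding bounds give
\begin{equation}\label{AB}
\re A\geq0,\qquad|B|\le\frac{C}{1+z},\qquad|A|+|\chi|\le\frac{C(1+|\Omega|^{-1})}{(1+z)^2}.
\end{equation}
Let $U(z,s)=\exp(-\int_s^zA)$, so that $|U|\le1$ for $s\le z$.

At $\Omega=0$ we have $A=2IL_I$ and $B=2I\Theta_I$. Therefore $U(z,0)=L(I)/L(I_0)$ and
\begin{equation}\label{zero}
\int_0^zB(s)U(s,0)\,ds=\frac{\Theta(I_0)-\Theta(I)}{L(I_0)}\longrightarrow\lambda\quad(z\to\infty).
\end{equation}
Thus $p$ and $q$ are bounded in this case. For $\Omega\neq0$ we fix $X\geq\max(1,4|\sigma|c)$ and divide the path at $z_X=X/|k|$.

\emph{Far zone.} For $z\geq z_X$ we have $|2\sigma I/k|\le2|\sigma|c/X\le1/2$. The quantity $H=\Pi+(2\sigma I/k)|p|^2$ satisfies
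\[
H'=\frac{2\sigma I'}{k}|p|^2-2\Big(1+\frac{2\sigma I}{k}\Big)(\re A)|p|^2+2b\re(\chi p\bar q).
\]
Hence $|H'|\le C(|I'/k|+|A|+|\chi|)H$. By (\ref{Ib}) and (\ref{AB}), the integral of this coefficient over $[z_X,\infty)$ is at most $C/X$ if $|\Omega|\le1$, and at most $C$ if $|\Omega|\geq1$. Here $C$ does not depend on $X$. Consequently $\Pi\le C\Pi(z_X)$ in the far zone, $\Pi_\infty$ exists, and
\begin{equation}\label{far}
\Pi_\infty=\Pi(z_X)\big(1+O(1/X)\big)\quad\text{uniformly for }0<|\Omega|\le1.
\end{equation}

\emph{Near zone.} If $|\Omega|\geq1$, then $z_X\le X/|\delta|$ and $\Pi'\le|B|\Pi$, which proves the uniform bound in that case. Let $0<|\Omega|\le1$. While $1+z\le1/|\Omega|$ we have $\Gamma\geq|\Omega|/C$. Since $\re\chi=2IR_I\Gamma^2/(\Gamma^2+\Omega^2)$, it follows that $\re A\geq\vartheta/(1+z)$ there, with $\vartheta>0$ independent of $\Omega$. Thus
\begin{equation}\label{Ub}
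|U(z,0)|\le\big[\min(1+z,1/|\Omega|)\big]^{-\vartheta}\qquad(z\geq0).
\end{equation}
Regard $p$ and $q$ as functions of $x=|k|z\in[0,X]$. Integration of (\ref{lin}) gives
\begin{align}
p(x)&=U(x/|k|,0)p_0-\sgn\delta\int_0^xU(x/|k|,y/|k|)\,q(y)\,dy,\label{pv}\\
q(x)&=f_\Omega(x)+\int_0^x\cK_\Omega(x,y)\,q(y)\,dy,\label{qv}
\end{align}
with
\[
f_\Omega(x)=q_0+p_0\int_0^{x/|k|}(k+B)U(z,0)\,dz,\qquad
\cK_\Omega(x,y)=-\sgn\delta\int_{y/|k|}^{x/|k|}(k+B)U(z,y/|k|)\,dz.
\]
The integral in $f_\Omega$ has three parts.
\begin{itemize}
\item The term containing $k$ is bounded by $X$, and it tends to zero with $\Omega$ by (\ref{Ub}).
\item The term containing $B$, over $1+z\geq1/|\Omega|$, is at most $C|\Omega|^\vartheta\log(1+X/|k|)$. This is bounded and tends to zero.
\item In the remaining part the integrand is dominated by $C(1+z)^{-1-\vartheta}$. By (\ref{zero}) this part tends to $\lambda$.
\end{itemize}
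Thus $f_\Omega$ is uniformly bounded, and $f_\Omega(x)\to q_*:=q_0+\lambda p_0$ for each $x>0$. Moreover $|\cK_\Omega(x,y)|\le X+C\log(X/y)$, which is integrable in $y$. Gronwall's inequality bounds $q$, and then $p$, on $[0,X]$ uniformly in $\Omega$. This completes the proof that $\Pi(z)\le C\Pi(0)$.

\emph{The limit.} For fixed $y>0$, (\ref{AB}) gives $\int_{y/|k|}^\infty(|A|+|\chi|)\,dz\le C|\Omega|/y$. Together with $zI\to c$, this yields
\[
U(x/|k|,y/|k|)\to1,\qquad\cK_\Omega(x,y)\to2\eta\log(x/y)-(x-y)\qquad(\Omega\to0).
\]
We use the regular Coulomb function $F_0(\eta,x)$ \cite[ch.~33]{DLMF}. It solves $F_{0,xx}+(1-2\eta/x)F_0=0$ and satisfies
\[
F_0(0)=0,\qquad F_{0,x}(0)=C_0=\Big(\frac{2\pi\eta}{e^{2\pi\eta}-1}\Big)^{1/2},\qquad F_0^2+F_{0,x}^2\to1\quad(x\to\infty).
\]
Put $\varphi=q_*F_0/C_0$. Integrating the differential equation once shows that $\varphi_x$ solves the limiting form of (\ref{qv}). Subtract the two integral equations and apply Gronwall's inequality and dominated convergence. This gives $q(x)\to\varphi_x(x)$ for every $x\in(0,X]$, and then (\ref{pv}) gives $p(x)\to-\varphi(x)\sgn\delta$. Hence
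\[
\Pi(z_X)\to|q_*|^2\,(F_0^2+F_{0,x}^2)(\eta,X)/C_0^2 .
\]
Inserting this in (\ref{far}) and letting $X\to\infty$ proves (\ref{gain}).
\end{proof}

By Plancherel's theorem, the CW is linearly stable relative to its own amplitude against all square-integrable perturbations. There is thus no threshold in $a$ beyond which the gain becomes unbounded. Recombination acts through the size of the gain, whose low-frequency value for the most amplified input is
\begin{equation}
G=(1+\lambda^2)\,\frac{e^{2\pi\eta}-1}{2\pi\eta}.
\end{equation}
Here $\lambda$ is the ratio of the nonlinear phase rate to the absorption rate at the input, and the second factor is the inverse of the Gamow factor $C_0^2$. In a self-focusing medium with anomalous dispersion ($\sigma>0$, $\delta<0$) this factor grows essentially exponentially with $a$. With normal dispersion it is smaller than one and decreases like $1/a$ for large $a$. A calculation made at $\Omega=0$ exactly misses it altogether, by (\ref{zero}).

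The uniform bound is not a consequence of the decay $I\sim c/z$ alone. If that decay is merely prescribed, as in the linear problem studied in ref.~\cite{BV12}, the zero-frequency mode grows logarithmically. Here the plasma removes this growth through (\ref{Ub}).

\section{Nonlinear regime}

We now consider eqs.~(\ref{eu})--(\ref{er}) for fields of period $T$ in $t$, with $K\geq2$ until stated otherwise. Let $\av f$ be the mean over a period, $\|f\|=\av{|f|^2}^{1/2}$, and $\|f\|_{H^1}=\|f\|+\|f_t\|$. We write
\[
m=\|u\|^2,\quad N=\|u_t\|^2,\quad P=\av{|u|^{2K}},\quad D=\av{|u|^{2K-2}|u_t|^2},\quad w=u/\sqrt m.
\]
The maximum and minimum of $\rho$ over a period are $\rho_+$ and $\rho_-$. In this section $C$ depends only on the coefficients, on $T$, and on an upper bound $M$ for $m_0=m(0)$ and $\|w_t(0)\|$.

\subsection{Plasma response and absence of fixed points}

For a continuous periodic $u\not\equiv0$, the substitution $\rho=Y_1/Y_2$ turns eq.~(\ref{er}) into the linear system
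\[
\partial_tY_1=\nu|u|^2Y_1+\alpha|u|^{2K}Y_2,\qquad\partial_tY_2=aY_1.
\]
All entries of its transfer matrix over one period are positive. By Perron's theorem this matrix has exactly one nonnegative eigendirection. That direction is positive, belongs to a simple eigenvalue, and attracts all nonnegative directions. Hence eq.~(\ref{er}) has exactly one nonnegative periodic solution $\rho[u]$. It is positive, and every nonnegative solution approaches it as $t\to\infty$. It is therefore the density established by a long train, and we take $\rho=\rho[u]$ from now on.

\begin{theorem}\label{t2}
Let $K\geq2$. Every nonzero periodic input in $H^1$ generates a unique solution $u\in C([0,\infty);H^1)$, and
\begin{equation}\label{univ}
0<m(z)\le\Big(\frac1{m_0}+\frac zc\Big)^{-1}<\frac{a}{2\gamma\nu z}\qquad(z>0).
\end{equation}
In particular, no nonzero CW or periodic pulse train propagates with constant mean intensity.
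\end{theorem}

\begin{proof}
\emph{Local solution.} Since the Perron eigenvalue is simple, $u\mapsto\rho[u]$ is a smooth map from nonzero continuous functions to $C^1$ functions. The set $\{\|u\|_{H^1}\le M_1,\ m\geq1/M_1\}$ is compact in the uniform norm, so the nonlinear terms of eq.~(\ref{eu}) are Lipschitz in $H^1$ on it. Picard iteration gives a unique local solution in both directions of $z$. It depends continuously on the data and continues as long as it stays in such a set. Also $u$ is $C^1$ in $H^{-1}$ and $e^{i\delta z\partial_t^2}u$ is $C^1$ in $H^1$, which justifies the differentiations below. In particular
\begin{equation}\label{mass}
m'=-\Delta,\qquad\Delta=2\gamma\av{\rho|u|^2}+2\mu P,\qquad\int_0^z\Delta\le m_0.
\end{equation}
At a maximum of $\rho$ we have $\rho_t=0$, so $\rho_+\le R(\|u\|_\infty^2)$. Thus $m$ cannot vanish at a finite distance while $\|u\|_{H^1}$ is bounded.

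\emph{Plasma estimates.} Divide eq.~(\ref{er}) by $1$, $\rho$ and $\rho^2$ in turn, and average:
\begin{equation}\label{ids}
a\av{\rho^2}=\nu\av{\rho|u|^2}+\alpha P,\qquad
a\av\rho=\nu m+\alpha\Big\langle\frac{|u|^{2K}}{\rho}\Big\rangle,\qquad
a\geq\nu\Big\langle\frac{|u|^2}{\rho}\Big\rangle.
\end{equation}
The last relation and the Cauchy--Schwarz inequality give
\[
m^2\le\av{\rho|u|^2}\av{|u|^2/\rho}\le\frac a\nu\av{\rho|u|^2}.
\]
Therefore $\Delta\geq m^2/c$. This proves the upper bound in (\ref{univ}), and also
\begin{equation}\label{m2}
\int_{z_1}^{z_2}m^2\,dz\le c\,m(z_1).
\end{equation}

Since $\rho_t\geq-a\rho^2$, the total decrease of $\rho$ over a period is at most $aT\av{\rho^2}$. By the first relation in (\ref{ids}) this is at most $C\Delta$. Similarly $(1/\rho)_t\le a$, so $1/\rho_-\le1/\rho_++aT$, while $\rho_+\geq\nu m/a$ by the second relation. Using also $m\rho_-\le\av{\rho|u|^2}$, we obtain
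\begin{equation}\label{osc}
\rho_+-\rho_-\le C\Delta,\qquad m\rho_+\le C\Delta,\qquad\rho_-\geq m/C.
\end{equation}
The nonuniform part of the plasma is thus integrable along the path, for inputs of any size.

Next, multiply eq.~(\ref{er}) by $\rho_t$ and average. The means of $\rho_t$, $\rho\rho_t$ and $\rho^2\rho_t$ vanish, so for any constant $s$
\begin{equation}\label{rt}
\|\rho_t\|\le\nu\rho_+\big\||u|^2-s\big\|+\alpha\big\||u|^{2K}-s^K\big\|.
\end{equation}

\emph{Energy estimate.} Integrating the derivatives of $|u|^2$ and $|u|^{K+1}$ from a point where $|u|^2=m$ gives
\begin{equation}\label{sob}
\big\||u|^2-m\big\|_\infty\le T\sqrt{mN},\qquad\|u\|_\infty^{K+1}\le m^{(K+1)/2}+C\sqrt{mD}.
\end{equation}
Define
\[
\cE=N+\frac{\sigma}{2\delta}\av{|u|^4}+C_1m.
\]
By (\ref{sob}) we can choose $C_1$, depending on $M$, so that $(N+m)/2\le\cE\le C(N+m)$. Then $\|u\|_\infty^2\le C\sqrt{m\cE}\le C\cE$. The dispersive and Kerr terms conserve $\cE$, so
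\begin{align*}
\cE'={}&-2\gamma\av{\rho|u_t|^2}-2\re\big[(\gamma-ib)\av{\rho_tu\bar u_t}\big]-2\mu\re\av{(|u|^{2K-2}u)_t\bar u_t}\\
&-\frac{2\sigma}{\delta}\av{\gamma\rho|u|^4+\mu|u|^{2K+2}}-C_1\Delta.
\end{align*}
The third term is at most $-2\mu D$. The fourth term and $\rho_-\av{|u|^4}$ are both bounded in modulus by $C\|u\|_\infty^2\Delta\le C\Delta\cE$. Since $\Delta\geq2\gamma\rho_-m$, it follows that
\[
\cE'\le-2\gamma\rho_-\cE-2\mu D+C\Delta\cE+C\|\rho_t\|\,\|u\|_\infty\sqrt N.
\]
Now use (\ref{rt}) with $s=0$, then (\ref{sob}) and $m^K\le P$:
\begin{align*}
\|\rho_t\|\,\|u\|_\infty\sqrt N&\le\nu\rho_+\sqrt{mN}\,\|u\|_\infty^2+\alpha\sqrt{PN}\,\|u\|_\infty^{K+1}\\
&\le Cm\rho_+\cE+CP\cE+C\sqrt{mPN}\sqrt D.
\end{align*}
By Young's inequality the last term is absorbed by $-2\mu D$, at the cost of a term $CP\cE$. With (\ref{osc}) and $P\le C\Delta$ we arrive at $\cE'\le(-2\gamma\rho_-+C\Delta)\cE$. By (\ref{mass}),
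\begin{equation}\label{Eb}
\cE(z)\le Cm_0e^{-\Lambda(z)},\qquad\Lambda(z)=2\gamma\int_0^z\rho_-.
\end{equation}
The $H^1$ norm is therefore bounded, and the solution is global.
\end{proof}

The bound (\ref{univ}) involves neither the period nor the dispersion, the Kerr coefficient or the multiphoton coefficients. It is consistent with the stationary profiles $u=g(t)e^{i\phi(t)-i\omega z}$ computed in ref.~\cite{KDZ}. Those satisfy $\delta(g^2\phi_t)_t=\gamma\rho g^2+\mu g^{2K}$. For $\rho\geq0$ their flux $g^2\phi_t$ is monotone and nonconstant, so they are not periodic fields.

\subsection{Pulse structures}

Since the intensity decays, the shape of a pulse train is described by the normalized field $w$. Let $\Omega_n=2\pi n/T$. To a profile $W=\sum_nW_ne^{i\Omega_nt}\in H^1$ with $\|W\|=1$ we associate the wave train
\begin{equation}\label{prof}
\cW(z,t)=\sum_{n\in\mathbb Z}W_n\exp i\big(\Omega_nt+\delta\Omega_n^2z+\beta_n\log z\big),\qquad
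\beta_n=\sigma c\,(2-|W_n|^2)+\frac b{2\gamma}.
\end{equation}

\begin{theorem}\label{t3}
Let $K\geq3$. Statements (i)--(iii) hold for every nonzero periodic input in $H^1$.
\begin{enumerate}
\item[(i)] For all $z\geq0$,
\[
0\le\frac1{m(z)}-\frac1{m_0}-\frac zc\le C\log\Big(1+\frac{m_0z}{c}\Big),\qquad\Big\|\rho-\frac{\nu m}{a}\Big\|_\infty\le Cm^2.
\]
\item[(ii)] For all $z\geq0$, $\;C^{-1}\|w_t(0)\|\le\|w_t(z)\|\le C\|w_t(0)\|$.
\item[(iii)] There is a profile $W\in H^1$ with $\|W\|=1$ such that
\[
\|w(z)-\cW(z)\|_{H^1}\le C_2\,\frac{\log z}{z}\qquad(z\geq2),
\]
where $C_2$ depends on the same quantities as $C$ and on $m_0$.
\item[(iv)] Conversely, every $W\in H^1$ with $\|W\|=1$ is the profile of some input.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the normalized field is bounded.} We show that $m$ decays no faster than the bound (\ref{Eb}). Since $K\geq3$ and $\|u\|_\infty\le C$, the estimates (\ref{osc}) and (\ref{Eb}) give
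\[
P/m\le\|u\|_\infty^{2K-2}\le C\|u\|_\infty^4\le Cm\cE\le C\Lambda'e^{-\Lambda}.
\]
Therefore
\[
-m'/m\le2\gamma\rho_++2\mu P/m\le\Lambda'+C\Delta+C\Lambda'e^{-\Lambda}.
\]
The last two terms have bounded integrals, so $m\geq m_0e^{-\Lambda}/C$. Dividing (\ref{Eb}) by this bound gives $\|w\|_{H^1}\le C$ for all $z$.

\emph{Step 2: the plasma becomes uniform.} We now have $\|u\|_\infty^2\le Cm$. Hence $P\le Cm^3$, $\rho_+\le R(Cm)\le Cm$ and $\Delta\le Cm^2$. The second relation in (\ref{ids}) gives
\[
0\le\av\rho-\nu m/a\le CP/\rho_-\le Cm^2.
\]
Combining this with (\ref{osc}), and using (\ref{rt}) with $s=m$ together with (\ref{sob}), we find
\begin{equation}\label{flat}
\|\rho-\nu m/a\|_\infty\le Cm^2,\qquad\|\rho_t\|\le Cm^2\|w_t\|,\qquad0\le\Delta-m^2/c\le Cm^3.
\end{equation}
Thus $0\le(1/m)'-1/c\le Cm$. Integrating with the help of (\ref{univ}) proves (i).

\emph{Step 3: removal of nonresonant terms.} We identify a periodic function with its sequence of Fourier coefficients. We write $f=\cO(\varepsilon)$ if both $\|f\|\le C\varepsilon$ and $\|f_t\|\le C\varepsilon\|w_t\|$. The normalized field satisfies
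\[
w_z=-i\delta w_{tt}+im\big(\sigma|w|^2+b\nu/a\big)w+r,
\]
where, by (\ref{flat}),
\[
r=-(\gamma-ib)\Big(\rho-\frac{\nu m}a\Big)w-\mu m^{K-1}|w|^{2K-2}w+\Big(\frac{\Delta}{2m}-\frac{\gamma\nu m}{a}\Big)w=\cO(m^2).
\]
Put $w=\sum_nv_n(z)e^{i\Omega_nt+i\delta\Omega_n^2z}$. In the cubic term the indices satisfy $n_1-n_2+n_3=n$, and the phase mismatch is
\[
\Phi=\delta(\Omega_{n_1}^2-\Omega_{n_2}^2+\Omega_{n_3}^2-\Omega_n^2)=-2\delta\,\Omega_{n-n_1}\Omega_{n-n_3}.
\]
It vanishes exactly when $n_1=n$ or $n_3=n$, and otherwise $|\Phi|\geq2|\delta|\Omega_1^2$. Let $\sum^*$ denote the sum over the triples with $\Phi\neq0$. Since $\sum|v_n|^2=1$,
\begin{equation}\label{ev}
v_n'=im\big[\sigma(2-|v_n|^2)+b\nu/a\big]v_n+i\sigma m\sum\nolimits^*e^{i\Phi z}v_{n_1}\bar v_{n_2}v_{n_3}+r_ne^{-i\delta\Omega_n^2z}.
\end{equation}

We use the following product rule. A sum of terms $f_{n_1}\bar g_{n_2}h_{n_3}$ over $n_1-n_2+n_3=n$, with bounded multipliers, is $\cO(\varepsilon_1\varepsilon_2\varepsilon_3)$ when its factors are $\cO(\varepsilon_1)$, $\cO(\varepsilon_2)$ and $\cO(\varepsilon_3)$. This follows from Young's convolution inequality, because $\sum|f_n|\le C\|f\|_{H^1}$ and $|n|\le|n_1|+|n_2|+|n_3|$. In particular $v=\cO(1)$ and (\ref{ev}) give $v'=\cO(m)$. Now define
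\[
y_n=v_n-\sigma m\sum\nolimits^*\frac{e^{i\Phi z}}{\Phi}\,v_{n_1}\bar v_{n_2}v_{n_3},\qquad\text{so that}\quad y-v=\cO(m).
\]
In $y_n'$, the derivative of the exponential cancels the sum in (\ref{ev}). The other new terms contain either $m'=O(m^2)$ or the product of $m$ with one factor $v'$. Replacing $v$ by $y$ in the first term of (\ref{ev}) also costs $\cO(m^2)$. Hence
\begin{equation}\label{ey}
y_n'=im\big[\sigma(2-|y_n|^2)+b\nu/a\big]y_n+e_n,\qquad e=\cO(m^2).
\end{equation}
The bracket is real, so only the remainder $e$ changes the moduli $|y_n|$.

\emph{Step 4: proof of (ii).} Since $m\le c/z$, there is a distance $z_1\le C$ beyond which $\|y_t-v_t\|\le\|w_t\|/2$. On $[0,z_1]$, the estimate $v'=\cO(m)$ gives $\big|\,\|w_t\|'\big|\le C\|w_t\|$. For $z\geq z_1$, eq.~(\ref{ey}) gives $\big|\,\|y_t\|'\big|\le Cm^2\|y_t\|$, and $m^2$ is integrable by (\ref{m2}). Gronwall's inequality, applied in both directions on each interval, proves (ii).

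\emph{Step 5: proof of (iii).} By (\ref{ey}) and (\ref{m2}), the sequence $(|y_n|)$ converges in $H^1$ to a sequence $(Q_n)$, with error at most $Cm(z)$. Moreover $\sum Q_n^2=1$. By (i), $m=c/z+O(z^{-2}\log z)$ for $z\geq2$, with a constant that now also depends on $m_0$. Set $\beta_n=c[\sigma(2-Q_n^2)+b\nu/a]$. Equation~(\ref{ey}) then gives
\[
\big\|\big(y_ne^{-i\beta_n\log z}\big)'\big\|_{H^1}=O(z^{-2}\log z).
\]
So $y_ne^{-i\beta_n\log z}$ converges in $H^1$ to a limit $W_n$ with $|W_n|=Q_n$, and the error is $O(z^{-1}\log z)$. Since $y-v=\cO(m)$ and $c\nu/a=1/(2\gamma)$, this is (iii).

\emph{Step 6: proof of (iv).} Fix $W$ and put $M=\|W_t\|+1$. The estimates of Steps 2 and 3 hold wherever $m\le1$ and $\|w_t\|\le M$, whichever way the equation is solved in $z$. On an interval where also $m\le m_*$, relations (\ref{ey}) and (\ref{m2}) show that $\|w_t\|$ varies by at most $Cm_*$. Choose $m_*\le1$ with $Cm_*<1$.

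For an integer $j\geq2$ and $0<\varepsilon\le m_*$, prescribe $u(j)=\sqrt\varepsilon\,\cW(j)$ and solve towards decreasing $z$. The bound $\|w_t\|<M$ persists until $m$ reaches $m_*$. Since $m^2/c\le-m'\le Cm^2$, this happens after a finite distance. That distance is continuous in $\varepsilon$, vanishes at $\varepsilon=m_*$, and tends to infinity as $\varepsilon\to0$. For some $\varepsilon$ it therefore equals $j$.

We obtain a solution $u^j$ on $[0,\infty)$ with $m(0)=m_*$, $\|w_t(0)\|\le M$ and $w(j)=\cW(j)$. Statements (i)--(iii) apply to it with constants independent of $j$; call its profile $W^j$. Comparing moduli in (iii) at $z=j$ gives $\sup_n|\beta_n^j-\beta_n|=O(j^{-1}\log j)$. Comparing the coefficients themselves then gives $\|W^j-W\|_{H^1}=O(j^{-1}\log^2j)$.

The $u^j$ are bounded in $H^1$ and their $z$-derivatives are bounded in $H^{-1}$. A subsequence therefore converges uniformly on compact sets of $(z,t)$. Its limit is bounded in $H^1$ and, by (i), nonzero at every $z$. By continuity of $\rho[u]$, the limit satisfies the integral form of eq.~(\ref{eu}), so it is a solution in the sense of Theorem~\ref{t2}. Inequality (iii) passes to the limit by weak lower semicontinuity of the norm, with profile $W$.
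\end{proof}

According to (i), every input leads to the same laws,
\begin{equation}\label{laws}
\av{|u|^2}\sim\frac{a}{2\gamma\nu z},\qquad\rho\sim\frac1{2\gamma z}\qquad(z\to\infty).
\end{equation}
The constant in (\ref{univ}) is thus optimal. Recombination enhances the amplitude, as observed for stationary profiles in ref.~\cite{KDZ}, and for propagating trains the asymptotic enhancement is exactly proportional to $\sqrt a$. The asymptotic plasma density does not depend on $a$. The restriction $K\geq3$ is necessary in (\ref{laws}). For $K=2$ we have $R=R(1)I$ with $R(1)>\nu/a$, so a CW satisfies $zI\to1/(2\gamma R(1)+2\mu)<c$.

The upper bound in (ii) is a nonlinear stability statement. By Poincar\'e's inequality, $w$ stays within $C\|w_t(0)\|$ in $H^1$ of a constant of modulus one. This holds at any input power, even when many harmonics initially lie in the modulationally unstable band.

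The lower bound in (ii) shows that a modulation cannot disappear. The model is invariant under
\[
u\mapsto e^{i\Omega_nt+i\delta\Omega_n^2z}\,u(z,t+2\delta\Omega_nz),
\]
so the same bound applies around each harmonic. Hence $W$ is a single harmonic only if the input is. By (iii), the normalized field repeats itself over the Talbot distance $T^2/(2\pi|\delta|)$, up to an error $O(z^{-1}\log z)$. Averaging over this distance removes the terms with $\Phi\ne0$ in the limit, and the relative intensity variance $\av{(|w|^2-1)^2}$ then tends to $1-\sum_n|W_n|^4$. This number is positive for every input with at least two harmonics.

The contrast with instantaneous damping \cite{Sha} has a simple origin. At low intensity the relaxation time of the plasma, about $1/(\nu m)$, is much longer than the period. The plasma then attenuates peaks and troughs at the same rate, and for $K\geq3$ the accumulated effect of the remaining losses is finite.

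\section{Conclusion}

We have studied a laser field coupled to an electron plasma through avalanche ionization, multiphoton ionization and radiative recombination, keeping the plasma density nonnegative. In the CW regime and for $K\geq3$, the total modulational gain is bounded uniformly in frequency. Its low-frequency limit is given by formula (\ref{gain}), in which recombination fixes the Coulomb parameter $\eta$.

In the nonlinear regime, all periodic $H^1$ inputs propagate globally and obey the sharp bound (\ref{univ}). For $K\geq3$ they approach the wave trains (\ref{prof}), with the common amplitude $\sqrt{a/(2\gamma\nu z)}$, and all such trains occur. Recombination thus selects the amplitude of the field without selecting its shape.

These results have definite limits. For $K=2$ we have proved only Theorem~\ref{t2}. The nonlinear estimates are not uniform in the period and do not cover isolated pulses. The model also neglects diffraction, linear absorption and the linear carrier loss considered in ref.~\cite{Ake}. The last two would eventually dominate the corresponding nonlinear terms at low intensity, and describing that crossover is a natural next problem.

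\end{document}
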